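\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\own}{own}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\pos}{pos}

\title{Computing the Stretch Factor of a Planar Graph\\ in Truly Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{stretch factor} of a graph whose $n$ vertices are points in the plane is the largest ratio between the graph distance and the Euclidean distance of two vertices. It can be computed exactly in near-linear time for trees and for graphs of bounded treewidth. For planar graphs, however, the best known algorithm saves less than a logarithmic factor over inspecting all pairs. We give the first truly subquadratic algorithm for this problem, running in $\Ot(n^{5/3})$ expected time. It partitions the pairs of vertices into products $A\times U$, of total size $\sum(|A|+|U|)=\Ot(n^{5/3})$, such that the shortest paths from $A$ to $U$ share a vertex. Each product is then searched through an upper envelope. The same partition gives a truly subquadratic algorithm in every fixed dimension, and lowers the time for the inverse geodesic length of a planar graph from about $n^{9/5}$ to $\Ot(n^{5/3})$. In contrast, a truly subquadratic algorithm for the stretch factor of all sparse geometric graphs would refute the Orthogonal Vectors Hypothesis.
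\end{abstract}

\section{Introduction}

Measuring how well a network preserves distances is one of the basic tasks in the theory of spanners~\cite{NS07}. Let $G$ be a connected $n$-vertex graph whose vertices are distinct points in the plane, and in which the weight of an edge is the distance between its ends. The \emph{stretch factor} of $G$, also called its dilation or spanning ratio, is
\[
\sigma(G)=\max_{s\neq v}\frac{d(s,v)}{|sv|},
\]
where $d$ is the distance in $G$ and $|sv|$ is the Euclidean distance.

The case of planar graphs is of particular interest, since it includes triangulations and all other plane spanners. All the distances in a planar graph can be listed in $O(n^2)$ time~\cite{Fre87}, and this gives $\sigma(G)$ within the same bound. The search for faster methods goes back at least to Narasimhan and Smid~\cite{NS00}, who obtained approximation algorithms. Exact algorithms that are polynomially faster were later found for paths, trees and cycles~\cite{AKK08}, and for graphs of bounded treewidth~\cite{CK09}. For planar graphs, Wulff-Nilsen~\cite{WN08} computed the diameter, the Wiener index and the stretch factor in $O(n^2(\log\log n)^4/\log n)$ time, expected in the last case. The first two problems have since been solved in truly subquadratic time by means of Voronoi diagrams~\cite{Cab19,GKM21}. To the best of our knowledge, the bound for the third has not been improved, and it has remained open whether $O(n^{2-\varepsilon})$ time is possible for some $\varepsilon>0$.

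The difficulty lies in the denominator. For each source $s$, the algorithms for the diameter find the farthest vertex of a Voronoi cell by combining maxima that were computed before $s$ was known. The vertex of largest stretch in a cell also depends on the position of $s$ in the plane, so no single precomputed number can stand for a part of the cell.

\subsection{Our result}

We compute the stretch factor of a planar graph in $\Ot(n^{5/3})$ expected time, where $\Ot$ hides polylogarithmic factors. The algorithm accepts arbitrary positive edge weights, and the straight-line drawing given by the points may have crossings.

Our approach resembles the method of Bil\`o, Colella, Gual\`a, Leucci and Proietti~\cite{BCG17} for the best swap edges of a tree spanner. They also maximize a ratio over many candidates. They arrange the candidates in precomputed groups, in such a way that the relevant paths to a group pass through known vertices. The part of the path length that depends on the query is then a single number, and the best candidate of a group is read from an upper envelope. The search is steered by a centroid decomposition of the tree, a device that we borrow in Section~\ref{sec:owner}.

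In a tree, centroids supply the common vertices. In a planar graph, the vertex through which a target is reached varies with the source, and suitable groups have to be found anew for each source. Our algorithm rests on two ingredients:
\begin{itemize}
\item A \emph{portal partition} of size $\Ot(n^{5/3})$. We cut the border of each Voronoi cell into \emph{runs}, along each of which the cell competes with only one other cell. The part of the cell behind a run is a disjoint union of $O(\log^2 n)$ precomputed groups. The runs are found by binary search, and the cell containing a vertex is found by a descent in a centroid decomposition.
\item An \emph{upper envelope} for each group. In our setting the functions are cones rather than lines, and one query tells whether a source has stretch above a given threshold towards some vertex of the group.
\end{itemize}

The partition does not use the points, and it has other applications (Appendix~\ref{app:more}). For planar graphs with vertices in $\mathbb{R}^3$ it gives the stretch factor in $O(n^{16/9+\varepsilon})$ expected time, and the bound is truly subquadratic in every fixed dimension. It also gives the inverse geodesic length and all vertex-weighted eccentricities in $\Ot(n^{5/3})$ time. In Appendix~\ref{app:ov} we show that planarity cannot be replaced by sparsity under the Orthogonal Vectors Hypothesis. We have no matching lower bound for planar graphs.

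\subsection{Related work}

Agarwal et al.~\cite{AKK08} compute the stretch factor in $O(n\log n)$ expected time for paths and $O(n\log^2 n)$ expected time for trees. The use of cones to test a threshold comes from their work. Cabello and Knauer~\cite{CK09} combine such a test with orthogonal range searching to handle bounded treewidth. The \emph{maximum detour} of a plane graph, in which all points on the edges are considered, can be found in $O(n^{3/2}\log^3 n)$ expected time~\cite{WN10}. That problem is different: its optimum is attained by two mutually visible points, which need not be true when only vertices count.

The scheme of dividing a planar graph into pieces, with one Voronoi diagram for each source and piece, is due to Cabello~\cite{Cab19}. Gawrychowski et al.~\cite{GKM21} refined it to compute the diameter in $\Ot(n^{5/3})$ time. We follow them in the size of the pieces and in keeping a table for each pair of sites. Zheng and Prigan~\cite{ZP26} recently gave a faster algorithm for the diameter, and we claim no improvement for that problem. The closest precedent for our partition is Cabello's algorithm for the inverse geodesic length~\cite{Cab22}, which evaluates sums over pairs of vertices in batches, in roughly $O(n^{9/5})$ time.

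We also borrow from the literature on distance oracles, where the preorder of a shortest-path tree is used to navigate Voronoi cells~\cite{GMW18}, and where diagrams are recovered by searching for their vertices~\cite{CGL23,BGM25}. Counting the faces inside a cycle by signed edge weights is a device of Park and Phillips~\cite{PP93}.

\subsection{Preliminary definitions}

We work in the real RAM with square roots. Let $G$ be a connected simple planar graph with positive edge weights, whose vertices are distinct points. We put $\sigma(s)=\max_{v\ne s}d(s,v)/|sv|$, so that $\sigma(G)=\max_s\sigma(s)$. A \emph{dart} is an edge with a direction, from its \emph{tail} to its \emph{head}.

A \emph{centroid} of a tree is a node whose removal leaves components of at most half the size. Removing centroids recursively gives a \emph{centroid decomposition}, which has depth $O(\log N)$ and is built in $O(N\log N)$ time for a tree with $N$ nodes.

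We use the following known results.

\begin{proposition}[\cite{Fre87}]\label{prop:div}
Given $r\le n$, the edges of a planar graph can be partitioned in $O(n\log n)$ time into $O(n/r)$ subgraphs, called \emph{pieces}. Each piece has $O(r)$ vertices, of which $O(\sqrt r)$ are incident to edges outside the piece.
\end{proposition}

\begin{proposition}[\cite{CGL23}]\label{prop:oracle}
A planar digraph with non-negative lengths can be preprocessed in $n^{3/2+o(1)}$ time so that any distance can be reported exactly in polylogarithmic time.
\end{proposition}

\begin{proposition}[Range trees, see \cite{BCK08}]\label{prop:range}
Given $N$ points in a fixed dimension $k$, one can build in $\Ot(N)$ time a family of \emph{canonical subsets} of total size $\Ot(N)$ with the following property. The points in any axis-parallel box are the disjoint union of $O(\log^k N)$ canonical subsets, which can be identified in polylogarithmic time.
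\end{proposition}

\begin{definition}[Portal Partition]
A \emph{portal partition} of $G$ is a list of triples $(A,c,U)$, where $A,U\subseteq V(G)$ and the \emph{portal} $c$ is a vertex, such that:
\begin{itemize}
\item the products $A\times U$ partition the ordered pairs of distinct vertices;
\item $d(s,v)=d(s,c)+d(c,v)$ for all $(s,v)\in A\times U$.
\end{itemize}
The values $d(s,c)$ and $d(c,v)$ are stored with each triple. The \emph{size} of the partition is $\sum(|A|+|U|)$.
\end{definition}

\section{High-level description of the algorithm}

The algorithm first builds a portal partition and then uses it to find $\sigma(G)$ (see Algorithm~\ref{alg:main}). While building the partition, we assume that $G$ has maximum degree $3$, that darts have positive lengths, and that shortest paths are unique. Appendix~\ref{app:norm} justifies these assumptions.

We build the oracle of Proposition~\ref{prop:oracle} and apply Proposition~\ref{prop:div} with $r=\lceil n^{2/3}\rceil$. Each vertex is assigned to one piece containing it, called its \emph{home}. There is one phase for each piece $P$, which deals with the pairs $(s,v)$ such that $P$ is the home of $v$. Let $V_P$ be the set of these targets $v$.

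A source $s\in V(P)$ is handled by the single triple $(\{s\},s,V_P\setminus\{s\})$. For the other sources, we precompute a family of subsets of $V_P$, called \emph{groups}, each with its own portal. The family has total size $\Ot(r^2)$. Then, for each $s\notin V(P)$, we select $\Ot(\sqrt r)$ groups that partition $V_P$, such that the shortest path from $s$ to any vertex of a selected group passes through the portal of that group. This selection is the core of the algorithm and is described in Section~\ref{sec:groups}. At the end of the phase, each group that was used yields one triple.

\begin{algorithm}[t]
\caption{Stretch($G$)}\label{alg:main}
Build the distance oracle and divide $G$ into pieces\;
\ForEach{piece $P$}{
  precompute the groups of $P$, and set $A_U\gets\emptyset$ for each group $U$\;
  \lForEach{$s\in V(P)$}{add the triple $(\{s\},s,V_P\setminus\{s\})$}
  \ForEach{$s\notin V(P)$}{
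    select the groups of $s$, and add $s$ to $A_U$ for each of them\tcp*{Section~\ref{sec:groups}}
  }
  \lForEach{group $U$ with $A_U\ne\emptyset$}{add the triple $(A_U,\text{portal of }U,U)$}
}
$X\gets V(G)$\;
\While{$X\neq\emptyset$}{
  pick $s\in X$ uniformly at random and compute $\sigma\gets\sigma(s)$\;
  $X\gets\{x:\sigma(x)>\sigma\}$\tcp*{Section~\ref{sec:env}}
}
\Return $\sigma$\;
\end{algorithm}

\section{Selecting efficiently the groups of a source}\label{sec:groups}

Fix a piece $P$. Its \emph{sites} are the vertices of $P$ incident to edges outside $P$. By adding a constant number of vertices of $G$ as further sites, we may assume that $P$ has at least three vertices and $b\ge2$ sites, where $b=O(\sqrt r)$.

We extend $P$ to a simple plane triangulation $P^+$ on the same vertices. Each new dart gets a length larger than the total length of $G$. Let $d_P$ denote the distance in $P^+$, so that $d_P\ge d$. For each site $c$, fix a shortest-path tree $T_c$ of $P^+$ rooted at $c$.

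For each site $c$ we \emph{mark} a triangle $\tau_c$ incident to $c$, and we order the darts of $P^+$ by walking around $T_c$. Precisely, we list the darts leaving $c$ counterclockwise, starting from the corner of $\tau_c$. Right after a dart to a child $y$, we recursively list the darts leaving $y$ counterclockwise, starting after the dart to the parent of $y$. We write $\pos_c(f)$ for the rank of a dart $f$ in this \emph{tour}. For a vertex $v\ne c$, $\pos_c(v)$ is the rank of the dart of $T_c$ entering $v$, and $\pos_c(c)=0$. Nothing so far depends on the source.

Now fix a source $s\notin V(P)$.

\begin{definition}[Owner and Cell]
A site $c$ \emph{beats} a site $a$ at $v\in V(P)$ if
\[
d(s,c)+d_P(c,v)<d(s,a)+d_P(a,v).
\]
Ties go to the site farther from $s$, and then to the site of smaller index. The \emph{owner} $\own(v)$ is the site that beats all others at $v$, and $\cell(c)=\{v:\own(v)=c\}$. A \emph{border dart} is a dart of $P^+$ whose ends have different owners, and its edge is a \emph{border edge}.
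\end{definition}

\begin{lemma}\label{lem:owner}
The following hold.
\begin{enumerate}
\item[(i)] $\own(v)$ is the last site on the shortest path from $s$ to $v$, and the rest of this path lies in $P$. In particular, every site owns itself.
\item[(ii)] If $a$ beats $c$ at $x$, then $a$ beats $c$ at every descendant of $x$ in $T_c$. In particular, $\cell(c)$ spans a subtree of $T_c$ containing $c$.
\item[(iii)] Let $x\notin\cell(c)$, and let $e$ be the dart by which the path of $T_c$ to $x$ leaves $\cell(c)$. In the tour of $c$, among the border darts leaving $\cell(c)$, the dart $e$ is the last one of rank at most $\pos_c(x)$. It is also the last one before any dart with tail $x$. The owner of the head of $e$ beats $c$ at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first vertex of the path that lies in $P$ is a site, so there is a last site $c$. Vertices of $P$ that are not sites are incident only to edges of $P$. Going back from $v$, we see that the path lies in $P$ from $c$ on. Hence $d(s,c)+d_P(c,v)=d(s,v)$, which is the least possible value. Any other site with this value lies on the same path, by uniqueness. It is therefore closer to $s$ and loses the tie.

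(ii) For a descendant $v$ of $x$ we have $d_P(c,v)=d_P(c,x)+d_P(x,v)$, while $d_P(a,v)\le d_P(a,x)+d_P(x,v)$. The rule for ties does not depend on the vertex.

(iii) The darts with tails in the subtree below $e$ immediately follow $e$ in the tour. By (ii), none of these tails is in $\cell(c)$. The dart of $T_c$ entering $x$ is either $e$ or one of these darts, and all darts with tail $x$ are among them. The last claim follows from (ii).
\end{proof}

Two cells may touch in several places, with other cells enclosed between them. To tell these places apart, we use integer weights $W$ on the darts of $P^+$, with opposite darts having opposite weights. Take a spanning tree of the dual graph, rooted at a marked triangle $\tau_0$. Edges not crossed by this tree get weight $0$. The other weights are chosen from the leaves upwards, so that the counterclockwise sum around each triangle other than $\tau_0$ is $1$ if the triangle is marked and $0$ otherwise. The sum along a simple cycle is then, up to sign, the number of marked triangles on the side that does not contain $\tau_0$. Since $\tau_0$ is marked,
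\begin{equation}\label{eq:W}
\text{a simple cycle has weight $0$ if and only if one of its sides has no marked triangle.}
\end{equation}
Let $W_c(v)$ be the weight of the path from $c$ to $v$ in $T_c$. These values are also independent of $s$.

\begin{definition}[Run]
The \emph{signature} of a border dart $f=(x,y)$ with $\own(x)=c$ and $\own(y)=a$ is
\[
\bigl(c,\ a,\ W_c(x)+W(f)-W_a(y)\bigr).
\]
A \emph{run} is the set of all border darts with a given signature, ordered by the tour of $c$. We call $a$ the \emph{rival} of the run.
\end{definition}

Reversing all the darts of a run gives another run.

To study runs, contract the subtree spanned by each cell to one vertex. This gives a plane multigraph whose faces are still the triangles of $P^+$. The darts leaving the contracted $\cell(c)$ appear around it in the order of the tour of $c$. Two darts $f,g$ from $\cell(c)$ to $\cell(a)$, with $f$ before $g$, form a cycle of length two in this multigraph. Let $D(f,g)$ be the set of triangles on the side of this cycle that contains the corners at $\cell(c)$ between $f$ and $g$. Because the tour starts at $\tau_c$, the triangle $\tau_c$ is on the other side.

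\begin{lemma}\label{lem:run}
The darts $f$ and $g$ belong to the same run if and only if $D(f,g)$ contains no marked triangle. In that case:
\begin{enumerate}
\item[(i)] every border dart that leaves $\cell(c)$ between $f$ and $g$ belongs to this run;
\item[(ii)] every border edge of a triangle in $D(f,g)$ has a dart in this run.
\end{enumerate}
\end{lemma}
\begin{proof}
The edges of $f$ and $g$, together with a path of $T_c$ inside $\cell(c)$ and a path of $T_a$ inside $\cell(a)$, form a simple cycle of $P^+$. One side of it is $D(f,g)$, and the other contains $\tau_c$. The weight of this cycle is the difference between the last entries of the two signatures, since common parts of the tree paths cancel. The first claim now follows from~\eqref{eq:W}.

Suppose that $D(f,g)$ has no marked triangle. For a site $x\notin\{c,a\}$, the contracted $\cell(x)$ is not on the cycle, so all triangles incident to it lie on one side. One of these is $\tau_x$, hence none is in $D(f,g)$. Thus every vertex of a triangle in $D(f,g)$ is owned by $c$ or $a$.

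A border dart $e$ leaving $\cell(c)$ between $f$ and $g$ lies on the side $D(f,g)$, so it enters $\cell(a)$. As $D(f,e)\subseteq D(f,g)$, it belongs to the run of $f$. This proves (i). A border edge of a triangle in $D(f,g)$ joins the two cells, and its dart leaving $\cell(c)$ is $f$, $g$, or lies between them. So (ii) follows from (i).
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $8b$ runs.
\end{lemma}
\begin{proof}
In the contracted multigraph, keep one edge for each pair of mutually reverse runs and delete all other edges. The result is a connected loopless plane multigraph with $b$ vertices, $E$ edges and $F$ faces. We may assume $E\ge2$.

A face of length two is one side of a cycle formed by edges from different runs. By Lemma~\ref{lem:run}, both sides of such a cycle contain a marked triangle. So at most $b$ faces have length two, and $2E\ge3F-b$. With Euler's formula $F=2-b+E$, this gives $E\le4b-6$.
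\end{proof}

The next lemma is the reason why few groups suffice. It replaces the $b-1$ comparisons that define a cell by a single comparison.

\begin{lemma}\label{lem:key}
Let $f_1,\dots,f_j$ be the first darts of the runs leaving $\cell(c)$, in the order of the tour of $c$, and let $a_1,\dots,a_j$ be their rivals. Split the integers into consecutive intervals $I_1,\dots,I_j$, where $I_i$ begins at $\pos_c(f_i)$ for $i\ge2$. Then
\[
\cell(c)=\bigcup_{i=1}^{j}\{v\in V(P):\pos_c(v)\in I_i\text{ and $c$ beats $a_i$ at $v$}\},
\]
and the union is disjoint.
\end{lemma}
\begin{proof}
Note that $j\ge1$, since $b\ge2$ and $P^+$ is connected. If $v\in\cell(c)$, then $c$ beats every other site at $v$, so $v$ belongs to exactly one of the sets.

Let $v\notin\cell(c)$, and let $e$ be the dart given by Lemma~\ref{lem:owner}(iii). Suppose that $e$ belongs to the run starting at $f_i$. No other run starts between $f_i$ and $e$, by Lemma~\ref{lem:run}(i). No run starts after $e$ at a rank of at most $\pos_c(v)$, by Lemma~\ref{lem:owner}(iii). Hence $\pos_c(v)\in I_i$. The head of $e$ is owned by $a_i$, so $a_i$ beats $c$ at $v$, and $v$ belongs to none of the sets.
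\end{proof}

We can now define the groups. For each ordered pair $(c,a)$ of distinct sites, let
\[
\Delta_{c,a}(v)=d_P(c,v)-d_P(a,v).
\]
Site $c$ beats $a$ at $v$ exactly when $\Delta_{c,a}(v)<d(s,a)-d(s,c)$, with equality allowed if ties go to $c$. We build a range tree on the points $(\pos_c(v),\Delta_{c,a}(v))$ for $v\in V_P$. Its canonical subsets are groups with portal $c$. Over all pairs $(c,a)$, the groups have total size $\Ot(b^2r)=\Ot(r^2)$ and are built within this time.

\begin{lemma}\label{lem:select}
Given the first dart and the rival of every run, we can select in $\Ot(b)$ time $O(b\log^2 r)$ groups that partition $V_P$, such that $d(s,v)=d(s,c)+d(c,v)$ for each vertex $v$ of a selected group with portal $c$.
\end{lemma}
\begin{proof}
Sort the first darts of each cell. Each set in Lemma~\ref{lem:key}, restricted to $V_P$, consists of the points in an axis-parallel box of the range tree of $(c,a_i)$. By Lemma~\ref{lem:count} there are $O(b)$ such boxes in total, and we apply Proposition~\ref{prop:range} to each. A selected group with portal $c$ is contained in $\cell(c)$, so the equality follows from Lemma~\ref{lem:owner}(i).
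\end{proof}

The border darts may number $\Theta(r)$, so we cannot afford to list them. The next two subsections show how to find the runs in $\Ot(b)$ time.

\subsection{Computing the runs}

We rely on a procedure \texttt{FindOwner}$(v)$, described in Section~\ref{sec:owner}, which returns $\own(v)$ in polylogarithmic time. Two calls suffice to decide whether a dart is a border dart and to compute its signature.

\begin{definition}[Crossing Dart]
A dart is \emph{$(c,a)$-crossing} if $c$ beats $a$ at its tail and $a$ beats $c$ at its head.
\end{definition}

Every border dart from $\cell(c)$ to $\cell(a)$ is $(c,a)$-crossing. The converse may fail, but crossing darts are easy to search, because they depend on only two sites.

\begin{lemma}\label{lem:ends}
After $\Ot(r^2)$ preprocessing time, independent of $s$, the first and last dart of the run of a given border dart can be found in polylogarithmic time.
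\end{lemma}
\begin{proof}
Let the run go from $\cell(c)$ to $\cell(a)$, with first dart $f$ and last dart $g$. We claim that every $(c,a)$-crossing dart $e$ between $f$ and $g$ in the tour of $c$ belongs to the run.

Suppose that the tail $x$ of $e$ is outside $\cell(c)$. The last border dart leaving $\cell(c)$ before $e$ is $f$ or lies between $f$ and $g$, so it belongs to the run by Lemma~\ref{lem:run}(i). By Lemma~\ref{lem:owner}(iii), $a$ beats $c$ at $x$, a contradiction. Thus the tail of $e$ is in $\cell(c)$. Its head is not, since $a$ beats $c$ there. So $e$ is a border dart, and Lemma~\ref{lem:run}(i) proves the claim.

For each pair $(c,a)$, we store every dart $e=(x,y)$ as the point $(\pos_c(e),\Delta_{c,a}(x),\Delta_{c,a}(y))$ in a range tree. Each canonical subset records its smallest and largest rank. The first $(c,a)$-crossing dart of rank at least $t$ can then be found with one box query.

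Let $t$ range over the ranks from that of the given dart onwards. By the claim, the dart found for $t$ exists and has the signature of the run if and only if $t\le\pos_c(g)$. A binary search on $t$ therefore finds $g$, and a symmetric search finds $f$.
\end{proof}

Procedure~\texttt{FindRuns} moves from the ends of a run to the neighbouring runs. The border may be disconnected, so the procedure also keeps track, in a union-find structure, of which sites are \emph{linked} by a sequence of discovered runs. Let $c_0$ be a fixed site. For each site $x$, we store the path of $T_x$ from $x$ to $c_0$ in an array.

\begin{procedure}[t]
\caption{FindRuns($s$)}
\ForEach{site $x$}{
  \While{$x$ is not linked to $c_0$}{
    on the stored path from $x$ to $c_0$, find by binary search a dart $e$ such that the owner of its head is linked to $c_0$ and the owner of its tail is not\;
    \texttt{Explore}$(e)$\;
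  }
}
\BlankLine
\textbf{Subroutine} \texttt{Explore}$(e)$\;
\If{$e$ is a border dart whose signature has not been recorded}{
  record the signature and link the owners of the ends of $e$\;
  find and output the first dart $f$ and the last dart $g$ of the run of $e$\;
  \lForEach{dart $e'$, in either direction, of a triangle incident to $f$ or $g$}{\texttt{Explore}$(e')$}
}
\end{procedure}

\begin{lemma}\label{lem:runs}
Procedure~\texttt{FindRuns} outputs the first and last dart of every run.
\end{lemma}
\begin{proof}
The binary search on the path is valid because $x$ and $c_0$ own themselves. Each iteration of the while loop links at least one more site to $c_0$. So the procedure ends with all sites linked.

Let $K$ be the set of edges that have a dart in a discovered run. Whenever a run is discovered, so is its reverse. It thus suffices to show that $K$ contains every border edge.

First let $e\in K$, and let $e'$ be a border edge sharing a triangle with $e$. Let $f$ and $g$ be the ends of a discovered run that contains a dart of $e$. If this dart is $f$ or $g$, then $e'$ is explored. Otherwise both triangles incident to $e$ lie in $D(f,g)$, and $e'$ has a dart in the same run by Lemma~\ref{lem:run}(ii). In both cases $e'\in K$.

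Now consider the subgraph of the dual of $P^+$ formed by the border edges. We have just shown that $K$ is a union of its connected components. Suppose that some component is disjoint from $K$. A triangle with one border edge has at least two, so this component contains a cycle. The edges of this dual cycle form a cut of $P^+$ with two nonempty sides. They are all border edges and cells are connected, so each cell lies entirely on one side. Since all sites are linked, some edge of $K$ crosses the cut. This edge lies on the cycle, a contradiction.
\end{proof}

\begin{lemma}\label{lem:runstime}
Procedure~\texttt{FindRuns} takes $\Ot(b)$ time.
\end{lemma}
\begin{proof}
The while loop is executed at most $b-1$ times overall, with $O(\log r)$ calls to \texttt{FindOwner} each time. Each of the at most $8b$ runs is processed once. This takes polylogarithmic time by Lemma~\ref{lem:ends} and causes $O(1)$ further calls to \texttt{Explore}. The signatures are kept in a balanced search tree.
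\end{proof}

\subsection{Procedure FindOwner}\label{sec:owner}

The oracle gives $d(s,v)$, but not the site through which this distance is attained. We recover the site by a centroid search.

For each $v\in V(P)$, take a tree of shortest paths \emph{towards} $v$ in $P$, using only edges of $G$, and root it at $v$. Delete all proper descendants of sites, and call the result $S_v$. Its degree is at most $3$. We store a centroid decomposition of $S_v$ and the length $\ell_v(x)$ of the tree path from each node $x$ to $v$. For all $v$ together, this takes $\Ot(r^2)$ time.

Call a node $x$ of $S_v$ \emph{tight} if $d(s,x)+\ell_v(x)=d(s,v)$. The oracle tests this condition in polylogarithmic time.

\begin{procedure}[t]
\caption{FindOwner($v$)}
$\Lambda\gets S_v$\;
\While{\textup{true}}{
  $x\gets$ centroid of $\Lambda$\;
  \lIf{$x$ is not tight}{$y\gets$ parent of $x$}
  \lElseIf{$x$ is a site}{\Return $x$}
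  \lElse{$y\gets$ the tight child of $x$}
  $\Lambda\gets$ the component of $\Lambda-x$ that contains $y$\;
}
\end{procedure}

\begin{lemma}\label{lem:findowner}
Procedure~\texttt{FindOwner}$(v)$ returns $\own(v)$ after $O(\log r)$ oracle queries and $O(\log r)$ further steps.
\end{lemma}
\begin{proof}
Let $c=\own(v)$. By Lemma~\ref{lem:owner}(i) and uniqueness, the part of the shortest path from $s$ to $v$ that starts at $c$ is a path of $S_v$, and its nodes are tight. Conversely, a tight node lies on the shortest path from $s$ to $v$, and no site follows it on that path. So the tight nodes are exactly the ancestors of $c$, including $c$, and $c$ is the only tight site.

We show that $\Lambda$ always contains $c$. If $x$ is not tight, the tree path from $x$ to $c$ starts with the parent of $x$. If $x$ is tight and $x\ne c$, this path starts with the unique tight child of $x$. In both cases the path lies in the subtree $\Lambda$, so $y$ and $c$ are in the same component of $\Lambda-x$. The decomposition has depth $O(\log r)$, and each step tests $O(1)$ nodes.
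\end{proof}

Putting the phases together, we obtain the partition.

\begin{theorem}\label{thm:partition}
A portal partition of size $\Ot(n^{5/3})$ of a connected planar graph with positive edge weights can be computed in $\Ot(n^{5/3})$ time.
\end{theorem}
\begin{proof}
In the phase of $P$, each pair $(s,v)$ with $v\in V_P$ and $s\neq v$ is placed in exactly one triple, whose portal lies on its shortest path. This is immediate for $s\in V(P)$, and it follows from Lemmas~\ref{lem:select} and~\ref{lem:runs} for $s\notin V(P)$.

The preprocessing of $P$, its groups, and the triples of its own vertices account for $\Ot(r^2)$ time and size. Each other source accounts for $\Ot(\sqrt r)$, by Lemmas~\ref{lem:select}, \ref{lem:runstime} and~\ref{lem:findowner}. The distances stored with the triples are obtained from the oracle. Over all pieces, the total is
\[
\Ot\Bigl(\frac nr\bigl(r^2+n\sqrt r\bigr)\Bigr)=\Ot(n^{5/3}),
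\]
which dominates the construction of the oracle.
\end{proof}

\section{Searching the upper envelopes}\label{sec:env}

We now return to the original graph and its points. Fix a threshold $\sigma>0$ and a triple $(A,c,U)$. With each $v\in U$ we associate the cone
\[
\Phi_v(z)=d(c,v)-\sigma|zv|,\qquad z\in\mathbb{R}^2,
\]
which does not depend on any source.

\begin{lemma}\label{lem:test}
Given a portal partition of size $N$ and a value $\sigma>0$, the set $\{s:\sigma(s)>\sigma\}$ can be computed in $O(N\log n)$ time.
\end{lemma}
\begin{proof}
For $(s,v)\in A\times U$, the inequality $d(s,v)>\sigma|sv|$ is equivalent to $\Phi_v(s)>-d(s,c)$. Hence it suffices to evaluate the upper envelope $\max_{v\in U}\Phi_v$ at each $s\in A$, for every triple.

The cone on top at $z$ belongs to the vertex $v$ minimizing $|zv|-d(c,v)/\sigma$. So the envelope projects to an additively weighted Voronoi diagram of $U$ in the Euclidean plane. This diagram has linear size and is built in $O(|U|\log|U|)$ time~\cite{For87}. Within the same time it can be prepared for point location in $O(\log n)$ time per query~\cite{ST86}. A triple therefore costs $O((|A|+|U|)\log n)$ time.
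\end{proof}

\begin{theorem}\label{thm:main}
The stretch factor of an $n$-vertex planar graph whose vertices are points in $\mathbb{R}^2$ can be computed exactly in $\Ot(n^{5/3})$ expected time.
\end{theorem}
\begin{proof}
Consider the while loop of Algorithm~\ref{alg:main}. The value $\sigma$ is always of the form $\sigma(s)$, and the loop stops only when no vertex has a larger value. So the output is $\sigma(G)$.

With probability at least $1/2$, the chosen source has a value at least the median over $X$, and then $X$ shrinks by at least half. The expected number of rounds is thus $O(\log n)$. A round consists of one run of Dijkstra's algorithm and one application of Lemma~\ref{lem:test}, with $N=\Ot(n^{5/3})$ by Theorem~\ref{thm:partition}.
\end{proof}

\appendix

\section{Bounding the degree and breaking ties}\label{app:norm}

Compute a planar embedding of $G$. Replace each vertex of degree larger than $3$ by a path of zero-weight edges, and attach its edges to the path in their cyclic order. One vertex of the path is the \emph{representative} of the original vertex, and a vertex that is not replaced represents itself. The new graph is planar, has $O(n)$ vertices and maximum degree $3$, and preserves the distances between representatives.

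To make shortest paths unique, we use the perturbation of Erickson, Fox and Lkhamsuren~\cite{EFL18}. Define dart weights $W'$ as $W$ was defined in Section~\ref{sec:groups}, but with every face marked. By~\eqref{eq:W}, no simple cycle has weight $0$. A dart $f$ of weight $w$ receives the length $(w,1,W'(f))$. Lengths are added componentwise and compared lexicographically, so they are all positive. The construction of the partition, including the oracle, only adds, subtracts and compares lengths, so this costs a constant factor.

Suppose that there are two shortest paths from one vertex to another. Then they contain two distinct, internally disjoint subpaths with the same ends. Both are shortest, so they have the same $W'$-weight. The simple cycle that they form has weight $0$, a contradiction.

Given a portal partition of the new graph, we keep only the representatives in each $A$ and $U$, replace each portal by its original vertex, and keep the first component of each distance. This gives a portal partition of $G$ of no larger size.

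\section{Further uses of the portal partition}\label{app:more}

\begin{corollary}
Fix $k\ge3$ and $\varepsilon>0$, and let $\gamma=1/(\lfloor k/2\rfloor+2)$. The stretch factor of a planar graph whose vertices are points in $\mathbb{R}^k$ can be computed in $O(n^{2-2\gamma/3+\varepsilon})$ expected time.
\end{corollary}
\begin{proof}
Only Lemma~\ref{lem:test} has to be replaced. For a triple $(A,c,U)$, write $\lambda_s=d(s,c)$ and $\delta_v=d(c,v)$. Squaring the inequality $\lambda_s+\delta_v>\sigma|sv|$ gives the equivalent condition
\[
\bigl(\sigma^2\|v\|^2-\delta_v^2\bigr)-2\sigma^2\langle s,v\rangle-2\lambda_s\delta_v<\lambda_s^2-\sigma^2\|s\|^2 .
\]
For fixed $s$, this says that the point $(v,\delta_v,\sigma^2\|v\|^2-\delta_v^2)\in\mathbb{R}^{k+2}$ lies in a halfspace. By the tradeoff of~\cite{Mat92}, $x$ halfspace emptiness queries on $y$ points in $\mathbb{R}^{k+2}$ take $O((xy)^{1-\gamma+\varepsilon}+(x+y)^{1+\varepsilon})$ time in total.

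Over all triples we have $\sum|A||U|\le n^2$ and $\sum\sqrt{|A||U|}=\Ot(n^{5/3})$. H\"older's inequality gives
\[
\sum(|A||U|)^{1-\gamma}\le\Bigl(\sum|A||U|\Bigr)^{1-2\gamma}\Bigl(\sum\sqrt{|A||U|}\Bigr)^{2\gamma}=\Ot(n^{2-2\gamma/3}).
\]
The claim follows after rescaling $\varepsilon$.
\end{proof}

\begin{corollary}
In a connected planar graph with positive edge weights, the following can be computed for all vertices $s$ in $\Ot(n^{5/3})$ total time:
\begin{enumerate}
\item[(i)] the weighted eccentricity $\max_{v\ne s}\mu(v)\,d(s,v)$, for given vertex weights $\mu$;
\item[(ii)] the sum $\sum_{v\ne s}1/d(s,v)$, and hence the inverse geodesic length, which is the sum of $1/d(s,v)$ over all pairs.
\end{enumerate}
\end{corollary}
\begin{proof}
Consider a triple $(A,c,U)$. For (i), build the upper envelope of the lines $t\mapsto\mu(v)(t+d(c,v))$ for $v\in U$, and evaluate it at $t=d(s,c)$ for each $s\in A$. For (ii), evaluate the rational function $\sum_{v\in U}1/(t+d(c,v))$ at the same points. As in~\cite{Cab22}, this is done by fast polynomial multiplication and multipoint evaluation. In both cases a triple takes $\Ot(|A|+|U|)$ arithmetic operations.
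\end{proof}

\section{A lower bound for sparse graphs}\label{app:ov}

In the Orthogonal Vectors problem, we are given two sets of $N$ vectors in $\{0,1\}^D$, and we ask whether some vector of the first set is orthogonal to some vector of the second. The Orthogonal Vectors Hypothesis states that this cannot be decided in $N^{2-\varepsilon}\mathrm{poly}(D)$ time for any $\varepsilon>0$. We give a geometric version of the reduction of~\cite{RV13} for the diameter.

\begin{proposition}
Suppose that the stretch factor of graphs with $m$ edges, with vertices in $\mathbb{R}^2$ and Euclidean edge weights, can be computed in $O(m^{2-\varepsilon})$ time for some $\varepsilon>0$. Then Orthogonal Vectors can be solved in $O((ND)^{2-\varepsilon})$ time in the same model.
\end{proposition}
\begin{proof}
We may assume that $N\ge8$, that $D\le N$, and that no vector is zero. Let $\ell=N^3$, $L=6N\ell$ and $R=\sqrt{L^2+\ell^2/4}$. The graph has three clusters, each a star:
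\begin{itemize}
\item leaves $a_i=(0,i)$ for the vectors of the first set, with centre $(-5N,0)$;
\item leaves $b_j=(\ell,j)$ for the vectors of the second set, with centre $(\ell+5N,0)$;
\item leaves $z_k=(\ell/2+k,L)$ for the coordinates, with centre $(\ell/2,L+5N)$.
\end{itemize}
We join $z_k$ by a \emph{long} edge to each $a_i$ and $b_j$ whose vector has a $1$ in coordinate $k$. There are $O(ND)$ edges. Star edges have length in $[5N,6N]$, and long edges have length in $[R-2N,R+2N]$.

Put $\sigma^*=(2R+5N)/\ell$, so that $12N<\sigma^*\le12N+2$. We claim that the stretch factor exceeds $\sigma^*$ exactly when there is an orthogonal pair.

We have $\ell\le|a_ib_j|\le\ell+1/(2N)$. If the two vectors are not orthogonal, then $d(a_i,b_j)\le2R+4N$, and the ratio is below $\sigma^*$. If they are orthogonal, every path between them has at least three long edges, or two long edges and two star edges. Hence
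\[
d(a_i,b_j)\ge2R+6N>\sigma^*\bigl(\ell+1/(2N)\bigr),
\]
where we used $\sigma^*/(2N)\le 6+1/N<N$. So the ratio is above $\sigma^*$.

No other pair has ratio above $\sigma^*$. Two vertices of the same cluster have graph distance at most $12N$ and Euclidean distance at least $1$. A vertex of the third cluster and a vertex of another cluster have graph distance at most $R+20N$ and Euclidean distance at least $L-N$, so their ratio is below $2$. Finally, consider a pair from the first two clusters that includes a centre. Its Euclidean distance is at least $\ell+5N$, and its graph distance is at most $2R+28N<\sigma^*(\ell+5N)$.
\end{proof}

\end{document}
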